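\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\cX{\mathcal{X}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\newcommand{\iid}{i.i.d.}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\lo}{\underline{\omega}}
\newcommand{\up}{\overline{\omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title{Finitary codings throughout the ordered phase\\ on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

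\begin{document}
\maketitle

\begin{abstract}
We prove that the plus state of the Ising model is a finitary factor of an \iid\ process at every temperature, on every nonamenable unimodular transitive graph with property~A. We also prove that Bernoulli bond percolation, together with the set of vertices in its infinite clusters, is a finitary factor of an \iid\ process for every $p$, on every nonamenable quasi-transitive graph with property~A. These classes contain regular trees, Cayley graphs of nonamenable hyperbolic and linear groups, and their products.

On amenable graphs both statements fail throughout the ordered phase. On nonamenable graphs they were known only in perturbative regimes, by work of Ray and Spinka, who left their extension to the critical point open even for trees.

The main tool is a finitary way of certifying that clusters are infinite. We first construct a configuration with no local bottlenecks, using the algorithmic Lov\'asz local lemma, and then restore the correct law by running the algorithm backwards.
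\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a random field can be produced from independent noise by a local procedure is a question shared by ergodic theory, exact sampling and statistical mechanics. Van den Berg and Steif~\cite{vdBS} discovered that on $\Z^d$ the answer detects the phase transition of the Ising model: the plus state can be produced in this way exactly when it equals the minus state. Ray and Spinka~\cite{RS} showed that this is a feature of amenable geometry. On nonamenable graphs they found such procedures for the plus state at sufficiently low temperature and for the infinite clusters of sufficiently dense percolation, and they asked what happens in the rest of the ordered phase. In this article we answer that question for a class of graphs containing all the standard examples.

Let $G=(V,E)$ be an infinite connected graph of bounded degree. It is \textbf{nonamenable} if there is $h>0$ such that every finite $S\subset V$ has at least $h|S|$ neighbors outside $S$. A process is a \textbf{factor of an \iid\ process} if it equals $\varphi(Y)$, where $(Y_v)_{v\in V}$ is \iid\ and $\varphi$ is measurable and commutes with the automorphisms of $G$. The factor is \textbf{finitary} if each of its coordinates is determined by the values of $Y$ in a ball whose radius is an almost surely finite stopping time.

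We say that $G$ has \textbf{property A} if for every $\eps>0$ there is $N$ such that every finite subgraph $H$ of $G$ can be cut into components of at most $N$ vertices by removing at most $\eps|V(H)|$ edges. For bounded-degree graphs this is equivalent to Yu's original definition~\cite{Elek,ET}. A Cayley graph has property A if and only if its group is exact. The property holds for trees and for Cayley graphs of amenable, hyperbolic and linear groups, and it passes to products~\cite{Wil,GHW}. Groups without it exist, but require elaborate constructions such as~\cite{Osa}.

Write $\mu^+_\beta$ for the plus state at inverse temperature $\beta$, and $\beta_c$ for the critical inverse temperature. For a set of edges $\omega$, write $\omega^\infty$ for the set of vertices in its infinite clusters.

\begin{thm}\label{thm:ising}
Let $G$ be a nonamenable unimodular transitive graph with property A. Then for every $\beta\ge0$, the plus state $\mu^+_\beta$ is a finitary factor of an \iid\ process. So is the pair $(\omega,\omega^\infty)$, where $\omega$ is the wired FK-Ising configuration at inverse temperature $\beta$.
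\end{thm}

Our second result concerns Bernoulli percolation.

\begin{thm}\label{thm:perc}
Let $G$ be a nonamenable quasi-transitive graph with property A, and let $\omega$ be Bernoulli bond percolation with any parameter $p$. Then $(\omega,\omega^\infty)$ is a finitary factor of an \iid\ process.
\end{thm}

The closest earlier results are \cite[Theorems~1.4 and~1.5]{RS}. They do not need property A, but they require $\beta$ to be large or $p$ to be close to $1$, and the second assumes $p_u<1$ when $G$ has one end. The case of regular trees in Theorems~\ref{thm:ising} and~\ref{thm:perc} answers both questions on finitary codings in \cite[Section~5]{RS} (for percolation, in its bond version). The general criteria of~\cite{HS,HaSp} apply to Markov random fields with a unique Gibbs measure, or to monotone models whose extremal measures coincide. They do not cover the plus state for $\beta>\beta_c$, or $\omega^\infty$ for $p_c<p<1$.

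On amenable quasi-transitive graphs, neither process is a finitary factor of an \iid\ process in the ordered phase~\cite{vdBS,RS}. Thus any single parameter in that phase characterizes amenability.

\begin{cor}
Let $G$ be a unimodular transitive graph with property A. Let $\beta>\beta_c$ and let $\omega$ be Bernoulli bond percolation with $p_c<p<1$. The following are equivalent:
\begin{itemize}
\item $G$ is nonamenable.
\item $\mu^+_\beta$ is a finitary factor of an \iid\ process.
\item $\omega^\infty$ is a finitary factor of an \iid\ process.
\end{itemize}
\end{cor}

We do not know whether property A can be dropped from either theorem, or unimodularity from the first, and we make no claim about the tails of the coding radius.

\subsection{Outline of proofs and perspectives}

The edges of a percolation configuration never certify that a cluster is infinite, since a closed cutset may lie beyond any window. A finitary coding must use another source of randomness, in which a distant cutset can appear only if the region it encloses permits it. In~\cite{RS} this is achieved by dilution, which needs a Peierls estimate with a very small constant. Near the critical point large finite clusters are still exponentially unlikely~\cite{HH}, but at a rate far below the entropy of their shapes.

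We recover a small parameter from geometry. Call a vertex \emph{fat} if its intrinsic ball of radius $r$ has at least $r^2$ vertices. Property A implies that a finite cluster with a fat vertex contains a \emph{trap}: a connected set of diameter $O(r)$ and volume at least $r^2$ with few open boundary edges. A trap occurs at a given vertex with probability $e^{-cr^2}$, and this event depends on only $e^{O(r)}$ others. This is the setting of the Lov\'asz local lemma. Beck's freezing method~\cite{Beck} and the Moser--Tardos algorithm~\cite{MT} give a finitary configuration $w$ without traps, in which every fat vertex is in an infinite cluster. (Beck's method was used for measurable constructions in~\cite{Bern}.)

The configuration $w$ has the wrong law. To correct it, we sample the history of the Moser--Tardos algorithm given its output $w$, and read off the input. Given $w$, the history is a gas of polymers with very small weights. We enlarge each polymer to include whatever it may cut off from infinity, using a pruning procedure related to that of~\cite{BLS}. The weights stay small, and the gas can be sampled by dilution and coupling from the past, as in~\cite{HS,RS}. Fat vertices away from the polymers are then certified to be in infinite clusters. This gives Theorem~\ref{thm:general}, which applies to finite-range dependent percolations as well.

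For the Ising model we use the monotone coupling from the past for the FK model~\cite{HJL,HaSp}. Its upper process converges to the wired measure, but its lower process cannot see connections through infinity and converges to the free measure. We show that the recent noise forces a finite-range dependent supercritical percolation to be open. Theorem~\ref{thm:general} certifies its infinite clusters, and the lower process may treat them as wired. To show that the two processes now meet, we combine the censoring argument of Peres and Winkler~\cite{PW} with the switching lemma and the Lee--Yang theorem.

\bigskip\noindent\textbf{Organization.}
Section~\ref{sec:general} proves the general certification theorem. Sections~\ref{sec:perc} and~\ref{sec:ising} prove Theorems~\ref{thm:perc} and~\ref{thm:ising}. Section~\ref{sec:open} lists open problems.

\bigskip\noindent\textbf{Notation.}
The degrees of $G$ are at most $\Delta\ge3$. We write $B_r(v)$ for balls and $A^{+k}$ for the $k$-neighborhood of a set $A$. For $\xi\subset E$, we write $B^\xi_r(v)$ for balls in the graph $(V,\xi)$, $\partial_\xi S$ for the edges of $\xi$ with exactly one endpoint in $S$, and $\xi-D$ for the edges of $\xi$ with no endpoint in $D$. A set $K\subset V$ is \textbf{$\ell$-dense} if all components of $V\setminus K^{+\ell}$ are finite. A graph of maximum degree $d$ has at most $(ed)^n$ connected sets of size $n$ containing a given vertex.

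We call a random variable finitary if it is determined by the \iid\ source in a ball of stopping-time radius. A variable computed from finitary variables, by a procedure that almost surely inspects finitely many of them, is finitary. Independent variables on edges can be generated from the source by a finite-range rule. When a random choice must be made for a finite set, we order the set by \iid\ labels and use the randomness stored at its first element. With this convention all our constructions commute with automorphisms.

\section{Finitary certificates for infinite clusters}\label{sec:general}

Let $\cX:=V\times\{1,2,\dots\}$, with the distance $\dist(u,v)+|s-t|$. We call its elements sites. The second coordinate will be time in Section~\ref{sec:ising}.

\begin{thm}\label{thm:general}
Let $G$ be a nonamenable bounded-degree graph with property A, and let $W=(W_x)_{x\in\cX}$ be independent uniform variables on $[0,1]$. For $t\ge1$, let $\xi^t=\xi^t(W)\subset E$ be a function of $W$ that commutes with automorphisms. Suppose that the states in $\xi^t$ of the edges at $v$ depend only on the variables within distance $r_0$ of $(v,t)$. Suppose also that there are $\theta,\eta,c,C>0$ such that for all $v,t,n$,
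\begin{gather}
\P\big(v\in(\xi^t)^\infty\big)\ge\theta,\label{eq:H1}\\
\P\big(\text{some finite $\xi^t$-connected $S\ni v$ has $|S|\ge n$ and $|\partial_{\xi^t}S|\le\eta|S|$}\big)\le Ce^{-cn}.\label{eq:H2}
\end{gather}
Then there are $\ell\ge1$ and a finitary factor $(W,(K^t)_{t\ge1})$ of an \iid\ process, in which $W$ has the given law and, almost surely, each $K^t$ is an $\ell$-dense subset of $\xi^t(W)^\infty$.
\end{thm}

We may assume $\eta\le1$. Let $N$ be given by property A for $\eps=\eta/16$. Fix an integer $\lambda\ge9N$ with $(1+h)^\lambda\ge\Delta^5$. Let $r\ge r_0$ be a large integer and put
\[ \rho:=\lambda r,\qquad R:=\rho+2r. \]
Constants in $O(r)$ depend only on $G$ and the constants in the theorem.

\subsection{Traps and pruning}

Let $\xi\subset E$. A vertex $v$ is \textbf{fat} if $|B^\xi_r(v)|\ge r^2$. An \textbf{$a$-trap} is a $\xi$-connected set $S$ of $G$-diameter at most $\rho$ with $|S|\ge r^2$ and $|\partial_\xi S|\le a|S|$. The next lemma is the only place where property A is used.

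\begin{lemma}\label{lem:trap}
For large $r$, if $\xi$ has no $\eta/4$-trap, then every fat vertex lies in an infinite cluster.
\end{lemma}
\begin{proof}
Suppose that a finite cluster has a nonempty set $F$ of fat vertices. Let $A_j$ be the set of vertices within $\xi$-distance $j$ of $F$. Each vertex of $A_{2r}\setminus A_r$ is within $\xi$-distance $r$ of a vertex of $A_r\setminus A_{r-1}$, which is not fat. Hence $|A_{2r}|\le(1+r^2)|A_r|$, and some $j\in[r,2r)$ has $|A_{j+1}|\le(1+r^2)^{1/r}|A_j|$. For large $r$, the set $A:=A_j$ therefore satisfies $|\partial_\xi A|\le\eta|A|/16$.

By property A, partition $A$ into $\xi$-connected pieces of at most $N$ vertices, with at most $\eta|A|/16$ edges of $\xi$ between different pieces. Let $Q$ be the graph obtained by contracting the pieces. Among the pieces meeting $F$, choose a maximal family of centers at pairwise $Q$-distance greater than $2r$. Every piece is within $Q$-distance $2r$ of a piece meeting $F$, and hence within $4r$ of a center. Assign each piece to its nearest center, breaking ties by a fixed order on the centers.

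The resulting cells are $\xi$-connected and have diameter at most $(8r+1)N\le\rho$. Each cell contains the $Q$-ball of radius $r$ around its center, and so contains $B^\xi_r(v)$ for some $v\in F$. The $\xi$-boundaries of the cells have total size at most $3\eta|A|/16$. Thus some cell is an $\eta/4$-trap.
\end{proof}

Deleting vertices can create traps, and we next prune them away. For finite $D$, let $f(D):=|\partial_\xi D|+\frac\eta2|D|$. For finite $S$, let
\[ \nabla(S\mid D):=f(D\cup S)-f(D). \]
This involves only edges meeting $S$, so it makes sense for infinite $D$ too. If $D\subset D'$ and $S\cap D'=\emptyset$, then $\nabla(S\mid D')\le\nabla(S\mid D)$. Call $D$ \textbf{closed} if $\nabla(S\mid D)\ge0$ for every $S$ of diameter at most $\rho$.

\begin{lemma}\label{lem:closure}
Let $\xi\subset E$ and let $r$ be large.
\begin{enumerate}[(a)]
\item Every finite $D_0$ has a smallest closed superset $\cl(D_0)$. For each $j\ge0$, at most $\frac{2\Delta}\eta(1-\frac\eta{2\Delta})^j|D_0|$ of its vertices are at distance greater than $j$ from $D_0$.
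\item A union of sets at pairwise distance greater than $\rho+2$ is closed if and only if each of them is.
\item If $\xi$ has no $\eta$-trap and $D$ is closed, then every fat vertex of $\xi-D$ lies in an infinite cluster of $\xi-D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) While $D_i$ is not closed, let $D_{i+1}:=D_i\cup S_i$, where $S_i$ is an inclusion-minimal set of diameter at most $\rho$ with $\nabla(S_i\mid D_i)<0$. Since $\frac\eta2|D_i|\le f(D_i)\le f(D_0)$, this stops at a finite closed set $D$. If $F\supset D_i$ and $S_i\not\subset F$, then by minimality
\[ \nabla(S_i\mid F)\le\nabla\big(S_i\setminus F\mid D_i\cup(S_i\cap F)\big)=\nabla(S_i\mid D_i)-\nabla(S_i\cap F\mid D_i)<0 . \]
It follows by induction that every closed superset of $D_0$ contains $D$. Adding $S_0,S_1,\dots$ in turn also shows that $f(D)\le f(F)$ whenever $D_0\subset F\subset D$.

Let $O_j$ be the set of vertices of $D$ at distance greater than $j$ from $D_0$. Taking $F=D\setminus O_j$ shows that at least $\frac\eta2|O_j|$ edges join $O_j$ to $D\setminus O_j$. There are at most $\Delta|O_j\setminus O_{j+1}|$ such edges, and at most $\Delta|D_0|$ when $j=0$. This gives the bound.

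(b) Let $S$ have diameter at most $\rho$ and be disjoint from $D$. If $\nabla(S\mid D)<0$, then $S$ is adjacent to $D$. A set of diameter at most $\rho$ that is adjacent to one member of the union neither meets nor is adjacent to another. So a violating set for the union is a violating set for one member, and conversely.

(c) Let $S$ be connected in $\xi-D$, with diameter at most $\rho$ and $|S|\ge r^2$. Suppose that $k$ edges of $\partial_\xi S$ lead to $D$ and $k'$ do not. Then $k+k'>\eta|S|$, since $S$ is not an $\eta$-trap of $\xi$, and $k'-k+\frac\eta2|S|\ge0$, since $D$ is closed. Hence $k'>\eta|S|/4$, and Lemma~\ref{lem:trap} applies to $\xi-D$.
\end{proof}

\subsection{A configuration without traps}

For $x=(v,t)$, let $\Bad_x$ be the event that, in $\xi^t$, either $v$ lies in an $\eta$-trap or $B_\rho(v)$ contains no fat vertex. It depends only on the variables within distance $R$ of $x$, which we call the variables of $x$.

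\begin{lemma}
There is $c'>0$ such that for large $r$, we have $\P(\Bad_x)\le\eps:=e^{-c'r^2}$ for all $x$.
\end{lemma}
\begin{proof}
The first alternative has probability at most $Ce^{-cr^2}$ by~\eqref{eq:H2}. Suppose that $u$ is in an infinite cluster and that the event in~\eqref{eq:H2} fails for $u$ and $n=\lceil r/2\rceil$. Then the intrinsic balls around $u$ of radius at least $r/2$ grow by a factor $1+\eta/\Delta$ at each step, so $u$ is fat when $r$ is large. Thus each vertex is fat with probability at least $\theta/2$. Since $|B_\rho(v)|\ge(1+h)^\rho\ge\Delta^{5r}$, this ball contains $r^2$ vertices at pairwise distance greater than $4r$. These are fat independently, so the second alternative has probability at most $(1-\theta/2)^{r^2}$.
\end{proof}

\noindent\textbf{Freezing.}
Give the sites \iid\ uniform labels $\tau_x$, and treat them in increasing order of label. To treat $x$, reveal the binary digits of $W_x$ one at a time. Before each digit, check whether some $\Bad_y$ with $\dist(x,y)\le R$ has conditional probability at least $\sqrt\eps$ given the digits revealed so far. If so, leave the remaining digits of $W_x$ hidden.

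The outcome at $x$ depends only on sites reached from $x$ by steps of length at most $2R$ along which the labels decrease. There are almost surely finitely many of these, so the procedure is well defined and finitary. Let $\P'$ be the conditional law of $W$ given the labels and the revealed digits. Hidden digits are never inspected, so $\P'$ is a product measure. One digit at most doubles a conditional probability, and no further digit of a variable of $y$ is revealed once the probability of $\Bad_y$ reaches $\sqrt\eps$. Hence
\begin{equation}\label{eq:frozen}
\P'(\Bad_y)\le2\sqrt\eps\qquad\text{for all }y .
\end{equation}

Call $y$ \textbf{live} if $\P'(\Bad_y)>0$, and \textbf{dangerous} if $\P'(\Bad_y)\ge\sqrt\eps$. Every variable with hidden digits is a variable of a dangerous site. A live site has such a variable by~\eqref{eq:frozen}, so it is within $2R$ of a dangerous site. An \textbf{island} is a component of the set of live sites, where sites at distance at most $2R$ are adjacent.

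Almost surely all islands are finite. Indeed, if $y_1,\dots,y_k$ are at pairwise distance greater than $2R$, then
\[ \eps^k\ge\P\Big(\bigcap_i\Bad_{y_i}\Big)=\E\prod_i\P'(\Bad_{y_i})\ge\eps^{k/2}\,\P(\text{all $y_i$ are dangerous}). \]
An infinite island would give an infinite set of dangerous sites at pairwise distance greater than $2R$, connected by steps of length at most $10R$. There are $e^{O(r)k}$ such sets of size $k$ through a given site, and $e^{O(r)k}\eps^{k/2}\to0$ when $r$ is large.

\bigskip\noindent\textbf{Resampling.}
In each island, run the following algorithm. Sample the variables of its sites from $\P'$. In sweeps $s=1,2,\dots$, go through the sites of the island in order of label. Whenever $\Bad_x$ holds at the current site $x$, discard the values of all variables of $x$ and resample them from $\P'$.

By~\eqref{eq:frozen} and the theorem of Moser and Tardos~\cite{MT}, almost surely there are only finitely many resamplings in each island. Different islands use disjoint variables. The final values, together with the fully revealed variables, form a finitary configuration $w$ in which no event $\Bad_x$ holds.

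\subsection{Running the algorithm backwards}

A \textbf{record} consists of a finite set $H$ of pairs $(x,s)$ with $x$ live and $s\ge1$, together with a list of values of the variables of $x$ for each $(x,s)\in H$. Its \textbf{support} $\Sigma\subset\cX$ is the projection of $H$. The record of a run lists the resamplings and the values discarded in them. Let $M$ be the measure on records given by counting measure for $H$ and independent $\P'$-distributed values. The empty record has mass one.

A record is \textbf{valid} for $w$ if the algorithm produces it when each variable is supplied with its listed values in order, followed by its value in $w$. Every value used in a run is either discarded or final, and the supplied values are independent. Therefore, given $(\tau,\P',w)$, the records of different islands are independent, and the record of a finite union of islands has law proportional to $M$ restricted to the valid records supported there. The initial configuration of the run is determined by $w$ and the record.

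From now on we condition on $(\tau,\P',w)$. Valid records have three properties.
\begin{enumerate}[(R1)]
\item Those with a given $H$ have total mass at most $(2\sqrt\eps)^{|H|}$, since each discarded list must satisfy the corresponding bad event.
\item If $(x,s)\in H$ and $s\ge2$, then $H$ contains an earlier pair $(y,s')$ with $\dist(x,y)\le2R$ and $s'\ge s-1$. Otherwise $\Bad_x$ would have failed in sweep $s-1$ with no variable of $x$ changing since.
\item If the support splits into parts at pairwise distance greater than $4R$, then the record is valid if and only if each part is. Indeed, no bad event involves variables of two different parts, and none holds in $w$.
\end{enumerate}

The \textbf{damage} $D(\gamma)\subset\cX$ of a record $\gamma$ is obtained from $\Sigma^{+2R}$ by taking, in each slice $V\times\{t\}$, the closure with respect to $\xi^t(w)$. Since $|\Sigma^{+2R}|\le e^{O(r)}|\Sigma|$, Lemma~\ref{lem:closure}(a) gives $R'=O(r)$ such that at most $|\Sigma|$ sites of $D(\gamma)$ are at distance greater than $R'$ from $\Sigma$. The \textbf{core} $\hat\gamma$ consists of these sites and $\Sigma$. Thus
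\[ \hat\gamma\subset D(\gamma)\subset\hat\gamma^{+R'}\qquad\text{and}\qquad|\hat\gamma|\le2|H| . \]

A \textbf{polymer} is a nonempty valid record whose damage is connected by steps of length at most $4R$. Two polymers are \textbf{compatible} if their damages are at distance greater than $4R$. Split the damage of a valid record into its components for such steps. By Lemma~\ref{lem:closure}(b) and minimality of the closure, each component is the damage of the part of the record that it contains. Conversely, the damage of a union of compatible polymers is the union of their damages. With (R3), this identifies valid records with finite sets of pairwise compatible polymers, and $M$ factorizes over the polymers.

Let $\cG$ be the graph on $\cX$ joining sites at distance at most $4R+2R'$, and let $d=e^{O(r)}$ bound its degree. Cores of polymers are connected in $\cG$. Compatible polymers have disjoint cores, and polymers whose cores are disjoint and not adjacent in $\cG$ are compatible. Let $\cG^*$ be the graph on $\cX\times\{0,1,\dots\}$ in which $(x,s)$ and $(y,s')$ are adjacent when $x,y$ are equal or adjacent in $\cG$ and $|s-s'|\le1$. Its degree is at most $d^*:=3(d+1)$. Put $\delta:=1/(4d^*)$.

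\begin{lemma}\label{lem:weights}
For large $r$ and every site $x$, the integral of $\delta^{-|\hat\gamma|}$ with respect to $M$, over polymers $\gamma$ with $x\in\hat\gamma$, is at most $1$.
\end{lemma}
\begin{proof}
Suppose that $|H|=k$. By (R2), the set $H\cup(\hat\gamma\times\{0\})$ is connected in $\cG^*$. It contains $(x,0)$ and has at most $3k$ elements, so there are at most $2(ed^*)^{3k}$ choices of $H$. By (R1), the integral is at most $\sum_{k\ge1}2(ed^*)^{3k}\delta^{-2k}(2\sqrt\eps)^k$. This is at most $1$, because $d^*=e^{O(r)}$ and $\eps=e^{-c'r^2}$.
\end{proof}

\begin{lemma}\label{lem:gas}
Using additional \iid\ randomness, one can construct finitarily a collection of pairwise compatible polymers whose union has, on every finite union of islands, the conditional law of the record given $(\tau,\P',w)$. For each site, the polymer whose damage contains it, if any, is also finitary.
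\end{lemma}
\begin{proof}
For finite $A\subset\cX$, consider the sets of compatible polymers with cores in $A$, weighted by $M$ and by $\delta^{-|\hat\gamma|}$ for each polymer. Let $Z(A)$ be the total weight and $\pi_A$ the normalized measure. Both factorize over the $\cG$-components of $A$, and both are determined by $(\tau,\P',w)$ in a bounded neighborhood of $A$. At most one core contains a given site $x$, so Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:Zratio}
Z(A)\le2Z(A\setminus\{x\}).
\end{equation}

First let $\cI$ be a finite union of islands. Define $Z_\cI$ and $\pi_{A,\cI}$ using only polymers supported in $\cI$. Their cores lie in a finite set $\cX_\cI$, which we choose to increase to $\cX$ as $\cI$ grows. Sample the record of $\cI$, and let $Y$ be the union of its cores with an independent Bernoulli$(\delta)$ subset of $\cX_\cI$. Then
\[ \P(Y=A)\;\propto\;\Big(\frac\delta{1-\delta}\Big)^{|A|}Z_\cI(A), \]
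and given $Y$ the polymers have law $\pi_{Y,\cI}$. Given the rest of $Y$, the probability that $x\in Y$ is
\begin{equation}\label{eq:rule}
\frac{\delta Z_\cI(A)}{\delta Z_\cI(A)+(1-\delta)Z_\cI(A\setminus\{x\})}\le2\delta,
\end{equation}
where $A$ is the component of $x$ in $Y\cup\{x\}$. The inequality holds because~\eqref{eq:Zratio} is equally valid for $Z_\cI$.

We sample $Y$ by coupling from the past. Take independent uniform variables $U_{x,s}$ for $s\ge1$. Sweep $s$ is performed before sweep $s-1$ and goes through the sites in order of label. It puts $x$ in $Y$ if $U_{x,s}$ is at most the probability in~\eqref{eq:rule}, and removes $x$ otherwise. Call $(x,s)$ active if $U_{x,s}\le2\delta$. Since $2\delta d^*<1$, the clusters of active pairs in $\cG^*$ are almost surely finite.

An inactive update always removes its site. An active update depends only on the current component of its site in $Y$, and the last updates of the sites in that component belong to the same active cluster. So the outcome of each update is determined by its active cluster, whatever the state in the remote past. The state after sweep $1$ is therefore an exact sample of $Y$.

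Now apply the same rule on all of $\cX$, with $Z$ in place of $Z_\cI$. This defines a finitary set $Y$ with finite components. Sample polymers independently from $\pi_A$ in each component $A$. On any fixed finite set, this construction agrees with the one for $\cI$ once $\cI$ and $\cX_\cI$ are large enough. Restricted to a fixed finite union of islands $\cI_0$, the construction for $\cI\supset\cI_0$ has the correct law, and hence so does the limit. Finally, the polymers whose damage can contain $x$ come from the components of $Y$ within distance $R'$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Construct $(\tau,\P',w)$, and then the polymers of Lemma~\ref{lem:gas}. Let $W$ be the initial configuration determined by $w$ and these polymers. It is finitary. Its conditional law given $\tau$ and the revealed digits is $\P'$, so it is \iid\ uniform.

Let $D$ be the union of the damages, and $D^t\subset V$ its slice at $t$. Let $K^t$ be the set of fat vertices of $\xi^t(w)-D^t$, which is finitary. The configurations $W$ and $w$ differ only within distance $R$ of the supports, so $\xi^t(W)-D^t=\xi^t(w)-D^t$. The set $D^t$ is closed by Lemma~\ref{lem:closure}(b), and $\xi^t(w)$ has no $\eta$-trap. Hence $K^t\subset\xi^t(W)^\infty$ by Lemma~\ref{lem:closure}(c).

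If $(v,t)$ is at distance greater than $R$ from $D$, then $B_\rho(v)$ contains a fat vertex of $\xi^t(w)$ whose ball of radius $r$ avoids $D^t$. That vertex is in $K^t$. So $V\setminus(K^t)^{+\rho}$ is contained in a slice of $D^{+R}$. The components of $D^{+R}$ are finite, since the damages are finite and more than $4R$ apart. Thus $K^t$ is $\rho$-dense.
\end{proof}

\section{Bernoulli percolation -- Proof of Theorem~\ref{thm:perc}}\label{sec:perc}

We pass from a dense set of certified vertices to all infinite clusters by sprinkling. The following lemma holds on any graph of maximum degree at most $\Delta$.

\begin{lemma}\label{lem:attach}
Fix $K\subset V$ and $\xi\subset E$. Let $\zeta\subset E$ be random, with each edge present with conditional probability at least $\delta>0$ given all others. The cluster $\cC$ of a vertex in $\xi\cup\zeta$ satisfies
\[ \P\big(\cC\cap K=\emptyset,\ |\cC\cap K^{+\ell}|\ge n\big)\le(1-\delta^\ell)^{n/\Delta^{\ell+1}} . \]
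In particular, if $K$ is $\ell$-dense, then almost surely every infinite cluster of $\xi\cup\zeta$ meets $K$.
\end{lemma}
\begin{proof}
Join each vertex of $K^{+\ell}\setminus K$ to one neighbor closer to $K$. This partitions $K^{+\ell}$ into trees rooted in $K$, each with at most $\Delta^{\ell+1}$ vertices. Explore $\cC$ breadth first, revealing only edges at discovered vertices. When the exploration first discovers a vertex of some tree, no edge of that tree has been revealed. At that moment, reveal the path from this vertex to the root, stopping at the first closed edge. The whole path is open with conditional probability at least $\delta^\ell$. On the event in question there are at least $n/\Delta^{\ell+1}$ such trials, and all fail. For the last claim, an infinite connected set meets $K^{+\ell}$ infinitely often when $K$ is $\ell$-dense.
\end{proof}

\begin{cor}\label{cor:sprinkle}
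In the setting of Theorem~\ref{thm:general}, let each $\zeta^t$ be a Bernoulli percolation with positive parameter, generated by a finite-range rule from an additional independent source. Then $(\xi^t\cup\zeta^t)^\infty$ is finitary and $\ell$-dense.
\end{cor}
\begin{proof}
The set contains $K^t$, and by Lemma~\ref{lem:attach} every infinite cluster meets $K^t$. To decide whether $v$ belongs to it, explore the cluster of $v$ until it is exhausted or a vertex of $K^t$ is found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
For $p\le p_c$ there are no infinite clusters, the case $p=p_c$ being~\cite{Hut16}. The case $p=1$ is trivial. Otherwise fix $p_c<p'<p$ and write $\omega=\xi\cup\zeta$, with independent Bernoulli percolations $\xi$ of parameter $p'$ and $\zeta$ of positive parameter. Condition~\eqref{eq:H1} holds for $\xi$ by quasi-transitivity.

Hermon and Hutchcroft~\cite{HH} proved that on a nonamenable quasi-transitive graph, for $p'>p_c$, the cluster $\cC_v$ of $v$ satisfies $\P(n\le|\cC_v|<\infty)\le Ce^{-cn}$. We deduce~\eqref{eq:H2} as in Pete's appendix to~\cite{CPP}. If $S\ni v$ is connected, $|S|=n$ and $|\partial_\xi S|=j$, then closing these $j$ edges makes $S$ the cluster of $v$. Each resulting configuration has at most $\binom{\Delta n}j$ preimages. So the probability that such an $S$ exists with $j\le\eta n$ is at most
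\[ \sum_{j\le\eta n}\binom{\Delta n}j\Big(\frac{p'}{1-p'}\Big)^jCe^{-cn}\le C'e^{-cn/2} \]
when $\eta$ is small. Summing over $n$ gives~\eqref{eq:H2}. Now apply Theorem~\ref{thm:general} to independent copies $\xi^t$ of $\xi$, and Corollary~\ref{cor:sprinkle} with $t=1$.
\end{proof}

\section{The plus state -- Proof of Theorem~\ref{thm:ising}}\label{sec:ising}

We refer to~\cite{Gri} for the FK-Ising model (the random-cluster model with $q=2$) and its monotonicity properties. The plus state is obtained from the wired measure by giving spin $+$ to the infinite clusters and an independent fair spin to each finite cluster. This is finitary given $(\omega,\omega^\infty)$, so it suffices to code that pair.

We use two results of Hutchcroft~\cite{HutIsing}. On a nonamenable unimodular transitive graph, the Gibbs measure is unique at $\beta_c$. On a transitive graph, the free FK-Ising measure has infinite clusters for every $\beta>\beta_c$.

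For $\beta\le\beta_c$, uniqueness implies that $\omega^\infty=\emptyset$ and that $\mu^+_\beta$ is a finitary factor of an \iid\ process~\cite{vdBS,HaSp}. Given the spins, $\omega$ is obtained by independent coin flips, so the theorem holds. From now on $\beta>\beta_c$.

\subsection{Layers and dynamics}

Choose $m$ with $(m-5)\beta/m>\beta_c$. Replace each edge by $m$ parallel \textbf{bonds}, each with coupling $\beta/m$. The set of bonds $\cE$ is the union of $m$ \textbf{layers} $\cE_1,\dots,\cE_m$, each a copy of $E$. If an edge is declared open when one of its bonds is open, the FK measure on $k$ layers becomes the FK measure on $G$ at inverse temperature $k\beta/m$. So we work with the free and wired measures $\phi^f$ and $\phi^w$ on $\cE$. In any FK measure on bonds, each bond is open with conditional probability at least $\delta:=\tanh(\beta/m)$.

Let $A\subset\cE$ be finite, $\omega\subset\cE$ and $K\subset V$. Let $\phi_A^{\omega,K}$ be the FK measure on $A$ with the boundary condition induced by $\omega\setminus A$, where $K$ and all infinite clusters of $\omega\setminus A$ are wired together. Let $\cR_A$ be the monotone Markov kernel that resamples $A$ from $\phi_A^{\omega,\emptyset}$.

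Give each bond a uniform mark and a uniform order label for each of infinitely many sweeps. Let $\Psi_A(\omega,K)$ be $\omega$ with $A$ resampled from $\phi_A^{\omega,K}$, by coupling from the past for the heat-bath dynamics driven by this noise~\cite{HJL,HaSp}. It uses only the noise on $A$. Call a bond \textbf{forced} if its mark in the last sweep is at most $\delta$. Forced bonds of $A$ are open in $\Psi_A(\omega,K)$. Monotonicity of the heat-bath rule gives
\begin{equation}\label{eq:mono}
\Psi_A(\omega,K)\le\Psi_{A'}(\omega',K')
\end{equation}
whenever $\omega\le\omega'$ off $A\cup A'$, $\omega$ is closed on $A'\setminus A$, $\omega'$ is open on $A\setminus A'$, and $K\subset K'\cup(\omega'\setminus A')^\infty$.

For $t\ge1$, let $i(t)\in\{1,\dots,m\}$ be congruent to $t$ modulo $m$, and let $N^t$ be an independent copy of the noise on layer $i(t)$. For finite $\Lambda\subset V$, let $\cE(\Lambda)$ be the set of bonds with both endpoints in $\Lambda$, and let $A^t_\Lambda:=\cE(\Lambda)\cap\cE_{i(t)}$. Time runs from large $t$ down to $0$. Given a starting configuration $\omega^n$ and sets $K^t$, define
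\begin{equation}\label{eq:chain}
\omega^{t-1}:=\Psi_{A^t_\Lambda}(\omega^t,K^t)\quad\text{using the noise }N^t,\qquad t=n,\dots,1 .
\end{equation}

The \textbf{upper chain} starts with all bonds open and uses $K^t=\emptyset$. By~\eqref{eq:mono}, it decreases as $n\to\infty$ and $\Lambda\uparrow V$, to a limit $\up^t$ with law $\phi^w$. The \textbf{free chain} starts with all bonds closed and uses $K^t=\emptyset$. It increases to a limit $\omega_f^t\le\up^t$ with law $\phi^f$.

\subsection{A certified skeleton}

We now find a percolation that the noise forces to be open outside the layer updated at step $t$. Let $j_1(t)\in\{1,2\}$ and $j_2(t)\in\{3,4\}$ be the smallest choices different from $i(t)$. Let $J(t):=\{5,\dots,m\}\setminus\{i(t)\}$.

For $k=1,2$, let $\zeta_k^t\subset E$ consist of the edges whose bond in layer $j_k(t)$ was forced at the last update of that layer before step $t$. This is a Bernoulli$(\delta)$ percolation.

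For $L\ge1$, put an edge $e$ in $\chi^t_L$ if one of its bonds is open at time $t$ in the free chain on the layers $J(t)$ alone, run in the $L$-neighborhood of $e$ and started at time $t+L$. As $L\to\infty$, $\chi^t_L$ increases to a sample $\chi^t$ of the free FK measure on $G$ at an inverse temperature greater than $\beta_c$. The processes $\chi^t_L,\zeta_1^t,\zeta_2^t$ are independent, since they use different layers.

\begin{lemma}\label{lem:skeleton}
For large $L$, the percolations $\xi^t:=\chi^t_L\cup\zeta_2^t$ satisfy~\eqref{eq:H1} and~\eqref{eq:H2}.
\end{lemma}

The proof uses furcations as in~\cite{HH}, and a sprinkling argument from~\cite{HutTrans}; see also~\cite{DERST}.

\begin{proof}
The law of $\xi^t$ depends only on $i(t)$, so we fix $t$ and omit it. The percolation $\chi$ is invariant, ergodic and insertion tolerant, and has infinite clusters. So it has either a unique infinite cluster or a cluster with at least three ends.

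We quote two facts from \cite[Section~3]{BLS}, valid on nonamenable unimodular transitive graphs. First, in either case there is a jointly invariant nonempty forest $F\subset\chi$ with positive isoperimetric constant. Second, an invariant forest has a tree with at least three ends with positive probability if and only if the expected degree of a vertex, given that its tree is infinite, exceeds $2$. In particular $\E[\deg_Fo\mid o\in F]>2$ for a fixed vertex $o$. We take $F$ conditionally independent of the noise given $\chi$.

Let $\kappa_s$ be an independent Bernoulli$(s)$ percolation. For large $L$ and small $s_0\le\frac12$, the forest $F':=(F\cap\chi_L)\setminus\kappa_{s_0}$ still satisfies $\E[\deg_{F'}o\mid o\in F]>2$. By mass transport, finite trees have expected degree less than $2$. Hence $F'$ has a tree with at least three ends with positive probability. So with some probability $\theta>0$ the vertex $o$ is a furcation of $F'$, meaning that removing it leaves at least three infinite parts of its tree. This gives~\eqref{eq:H1}.

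Fix $s\le s_0$. For finite $A\subset V$, let $X_A$ be the number of vertices outside $A$ and adjacent to it that lie in infinite clusters of $(\chi_L\setminus\kappa_s)-A$. Removing $k$ furcations from a forest leaves at least $k$ infinite components adjacent to them. Hence $\E X_A\ge\theta|A|$. Since $X_A\le\Delta|A|$,
\begin{equation}\label{eq:touch}
\P\big(X_A\ge\theta|A|/2\big)\ge\theta/(2\Delta).
\end{equation}

Let $\kappa'_s$ be an independent copy of $\kappa_s$. Let $\cC$ be the cluster of $v$ in $(\chi_L\setminus\kappa_s)\cup(\zeta_2\setminus\kappa'_s)$, and let $K:=(\chi_L\setminus\kappa_s)^\infty$. For a set $S$ of size $n$, put $A:=S^{+k}$ with $k:=2L+2$. The event $\{\cC=S\}$ is independent of $X_A$. If $\cC=S$ and $X_A\ge\theta|A|/2$, then $\cC$ avoids $K$, and at least $\theta n/(2\Delta^{k+2})$ vertices of $\cC$ lie within distance $k+1$ of $K$. Sum over $S$, use~\eqref{eq:touch}, and apply Lemma~\ref{lem:attach} conditionally on $\chi_L\setminus\kappa_s$. We obtain
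\[ \P(|\cC|=n)\le(2\Delta/\theta)\,e^{-c_1n}, \]
with $c_1>0$ independent of $s$.

Suppose that $\xi$ has a connected set $S\ni v$ with $|S|=n$ and $|\partial_\xi S|\le\eta n$. Then $\cC=S$ with conditional probability at least $s^{2\eta n}(1-s)^{2n}$: it suffices that $\kappa_s$ and $\kappa'_s$ both contain $\partial_\xi S$ and both avoid a spanning tree of $S$. Choose $s$ with $(1-s)^{-2}\le e^{c_1/3}$, and then $\eta$ with $s^{-2\eta}\le e^{c_1/3}$. Such an $S$ then exists with probability at most $(2\Delta/\theta)e^{-c_1n/3}$. Summing over $n$ gives~\eqref{eq:H2}.
\end{proof}

Fix such an $L$. Let $W$ generate the noise of layers $3,\dots,m$ by a finite-range rule. Then $\xi^t$ has finite range in $\cX$, and Theorem~\ref{thm:general} applies. Take the noise of layers $1$ and $2$ from an independent source. By Corollary~\ref{cor:sprinkle}, all the noise is finitary and has its original law, and the sets
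\[ \cK^t:=(\xi^t\cup\zeta_1^t)^\infty \]
are finitary and $\ell$-dense. Note that $\cK^t$ is a function of $(N^s)_{s>t}$. By~\eqref{eq:mono},
\begin{equation}\label{eq:certified}
\cK^t\subset\big(\omega^t_f\setminus\cE_{i(t)}\big)^\infty .
\end{equation}

The \textbf{lower chain} is~\eqref{eq:chain} started with all bonds closed and with $K^t=\cK^t$. It increases to a limit $\lo^t$ as $n\to\infty$ and $\Lambda\uparrow V$. Every upper chain dominates $\omega_f^t$ at time $t$. So~\eqref{eq:certified} and~\eqref{eq:mono} show, by induction on the steps, that the lower chain stays below the upper chain. Thus
\begin{equation}\label{eq:sandwich}
\omega_f^t\le\lo^t\le\up^t .
\end{equation}
It remains to show that $\lo^0=\up^0$.

\subsection{Two lemmas on boundary conditions}

Let $\omega_\Lambda^-$ and $\omega_\Lambda^+$ agree with $\omega$ on $\cE(\Lambda)$ and be, respectively, closed and open elsewhere. Fix a layer $i$ and write $A_\Lambda:=\cE(\Lambda)\cap\cE_i$. Let $\cP_i$ be the monotone kernel that resamples layer $i$ from the decreasing limit of $\phi_{A_\Lambda}^{\omega^+_\Lambda,\emptyset}$ as $\Lambda\uparrow V$.

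\begin{lemma}\label{lem:layer}
Suppose that $K$ is an $\ell$-dense subset of $(\omega\setminus\cE_i)^\infty$. Then $\phi_{A_\Lambda}^{\omega^-_\Lambda,K}$, $\phi_{A_\Lambda}^{\omega,\emptyset}$ and $\phi_{A_\Lambda}^{\omega^+_\Lambda,\emptyset}$ have the same limit as $\Lambda\uparrow V$.
\end{lemma}
\begin{proof}
The three measures are in increasing order. Let $G_1$ be the graph $(\Lambda,A_\Lambda)$ after contracting the open bonds of the other layers in $\cE(\Lambda)$ and identifying $K\cap\Lambda$ to a single vertex $\mathfrak g$. The first measure is the FK measure on $G_1$. Let $G_2$ be $G_1$ with an added edge of coupling $J$ from each inner boundary vertex of $\Lambda$ to $\mathfrak g$. The third measure is dominated by the limit as $J\to\infty$ of the FK measure on $G_2$.

The probability that a bond $uv$ is open is a fixed affine function of the Ising correlation $\langle\sigma_u\sigma_v\rangle$. So it suffices to show that $\langle\sigma_u\sigma_v\rangle_{G_1}/\langle\sigma_u\sigma_v\rangle_{G_2}\to1$, uniformly in $J$. Let $\mathbf n_1$ be a sourceless random current on $G_1$, and let $\mathbf n_2$ be an independent current on $G_2$ with sources $\{u,v\}$. By the switching lemma \cite[Lemma~2.2]{ADS}, the ratio equals the probability that $u$ and $v$ are connected by edges of $G_1$ in the support of $\mathbf n_1+\mathbf n_2$.

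The support of $\mathbf n_2$ contains a path from $u$ to $v$. If this path avoids the added edges, we are done. Otherwise each of $u,v$ is joined in $G_1$, by edges of $\mathbf n_2$, to $\mathfrak g$ or to the inner boundary of $\Lambda$. Since $K$ is $\ell$-dense, K\"onig's lemma shows that every path from $u$ or $v$ to that boundary has at least $k_\Lambda$ vertices within distance $\ell$ of $K$ inside $\Lambda$, where $k_\Lambda\to\infty$.

Given the parities of $\mathbf n_1$, its edges are nonzero independently, each with probability at least $1-1/\cosh(\beta/m)$. Condition on these parities and on $\mathbf n_2$, and apply Lemma~\ref{lem:attach} in the graph induced on $\Lambda$. With probability tending to $1$, both $u$ and $v$ are connected to $\mathfrak g$ in $G_1$.
\end{proof}

For finite $U\subset V$ and $b>0$, let $\phi_{U,b}$ be the FK measure on the bonds meeting $U$, with magnetic field $b$ at each vertex of the outer boundary $\partial U$. That is, each such vertex is joined to a ghost vertex by a bond with parameter $1-e^{-2b}$. The next lemma says that any positive boundary field selects the plus state. Its proof is a classical use of the Lee--Yang theorem; see~\cite{FR} for similar arguments.

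\begin{lemma}\label{lem:weak}
Let $b>0$, and let $U_k$ be finite sets that eventually contain every vertex. Then $\phi_{U_k,b}(e\text{ is open})\to\phi^w(e\text{ is open})$ for every bond $e$.
\end{lemma}
\begin{proof}
Fix a vertex $u$, and let $g_k(b)$ be its magnetization in the corresponding Ising model. On $U_k$, this model is dominated by the measure with plus boundary conditions. For $b\ge\beta\Delta$ it also dominates $\mu^+_\beta$. So $g_k(b)\to\mu^+_\beta(\sigma_u)$ for these $b$.

Add a field $z$ at $u$. The partition function becomes $Z_k(b)(\cosh z+g_k(b)\sinh z)$, where $Z_k(b)$ is the original one. The Lee--Yang theorem~\cite{LY} says that a ferromagnetic partition function is nonzero when all fields have positive real part. By Hurwitz's theorem we may set the remaining fields to zero. So for $\operatorname{Re}b>0$ we have $Z_k(b)\neq0$, and $g_k(b)\ne-\coth z$ whenever $\operatorname{Re}z>0$.

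Thus the $g_k$ are analytic on the right half-plane and omit a common open set. By the theorems of Montel and Vitali, $g_k(b)\to\mu^+_\beta(\sigma_u)$ for all $b>0$. Together with the domination by plus boundary conditions, this gives convergence of the two-point functions, and hence of the bond probabilities.
\end{proof}

\subsection{The lower and upper chains meet}

\begin{lemma}\label{lem:step}
Given $(N^s)_{s>t}$, the law of $\lo^{t-1}$ is $\cP_{i(t)}(\lo^t,\cdot)$.
\end{lemma}
\begin{proof}
Both $\lo^t$ and $\cK^t$ are functions of $(N^s)_{s>t}$. For fixed $\Lambda$, the lower chains at time $t$ eventually agree with $\lo^t$ on $\cE(\Lambda)$. By~\eqref{eq:mono}, \eqref{eq:certified} and~\eqref{eq:sandwich},
\[ \Psi_{A^t_\Lambda}\big((\lo^t)^-_\Lambda,\cK^t\big)\le\lo^{t-1}\le\Psi_{A^t_\Lambda}\big((\lo^t)^+_\Lambda,\emptyset\big). \]
Let $\Lambda\uparrow V$ and apply Lemma~\ref{lem:layer}.
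\end{proof}

Write $\preceq$ for stochastic domination. By~\eqref{eq:certified}, any measure $\nu\succeq\phi^f$ has the following property:
\begin{equation}\label{eq:dense}
\text{$\nu$-almost surely, $(\omega\setminus\cE_i)^\infty$ is $\ell$-dense for every $i$.}
\end{equation}

\begin{lemma}\label{lem:censor}
For every finite $\Lambda$, the law of $\lo^0$ dominates $\nu_\Lambda:=\phi^f\cR_{\cE(\Lambda)}$.
\end{lemma}
\begin{proof}
We adapt the censoring argument of~\cite{PW}. Let $p_e(\omega)$ be the probability that $\cR_{\{e\}}$ opens the bond $e$. Call a measure $\nu$ \textbf{low} if, for every $e$, the conditional probability that $e$ is open given the other bonds is almost surely at most $p_e(\omega)$. Equivalently, for every finite $A$, the conditional law on $A$ has a decreasing density with respect to $\phi_A^{\omega,\emptyset}$.

The function $p_e$ is upper semicontinuous. Indeed, the event that the endpoints of $e$ are connected off $e$, to each other or both to infinity, is an intersection of local events. Hence weak limits of low measures are low. In particular $\phi^f$ is low, being a limit of finite-volume free measures.

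If $\nu$ is low and $A$ is finite, then $\nu\preceq\nu\cR_A$ by the FKG inequality. Moreover $\nu\cR_A$ is low. For $e\in A$ the defining inequality is an equality. For $e\notin A$, the new density on $A\cup\{e\}$ is the conditional expectation of the old one given the state of $e$, and this is decreasing by monotonicity of the FK measure. It follows that for $A\subset A'$,
\[ \nu\cR_A\preceq\nu\cR_A\cR_{A'}=\nu\cR_{A'} . \]

Now let $\nu\succeq\phi^f$ be low. By~\eqref{eq:dense} and Lemma~\ref{lem:layer}, $\nu\cP_i$ is the limit of $\nu\cR_{\cE(\Lambda')\cap\cE_i}$ as $\Lambda'\uparrow V$. So $\nu\cP_i$ is low and dominates both $\nu$ and $\nu\cR_{\cE(\Lambda)\cap\cE_i}$. By induction and monotonicity of the kernels,
\[ \phi^f\cP_{i(n)}\cdots\cP_{i(1)}\;\succeq\;\phi^f\cR_{A^n_\Lambda}\cdots\cR_{A^1_\Lambda} . \]
The law of $\lo^0$ dominates the left side, by Lemma~\ref{lem:step} and because $\lo^n\ge\omega_f^n$. The right side converges to $\nu_\Lambda$ as $n\to\infty$, since given the bonds outside $\cE(\Lambda)$ it is an ergodic Gibbs sampler on a finite set.
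\end{proof}

\begin{lemma}\label{lem:wired}
For every bond $e$, $\liminf_{\Lambda\uparrow V}\nu_\Lambda(e\text{ is open})\ge\phi^w(e\text{ is open})$.
\end{lemma}
\begin{proof}
Fix a ball $B$ containing the endpoints of $e$. Given $\omega$, let $O$ be the set of vertices in infinite clusters of $(\omega\setminus\cE_1)-B$. Let $O^*$ be the $\ell$-neighborhood of $O$ in the graph $G$ with $B$ removed. Let $U$ be the component of $V\setminus O^*$ containing $B$.

The set $O^*$ differs from $((\omega\setminus\cE_1)^\infty)^{+\ell}$ in finitely many vertices. So $U$ is $\phi^f$-almost surely finite by~\eqref{eq:dense}. As $U$ is a decreasing function of $\omega$ and $\nu_\Lambda\succeq\phi^f$,
\begin{equation}\label{eq:tight}
\nu_\Lambda\big(U^{+(\ell+1)}\subset\Lambda\big)\to1\qquad\text{as }\Lambda\uparrow V .
\end{equation}

Fix a value $U_0$ with $U_0^{+(\ell+1)}\subset\Lambda$. Let $A$ consist of the bonds meeting $U_0$ and the bonds of layer $1$ inside $U_0^{+(\ell+1)}$. On the event $U=U_0$, changing bonds of $A$ does not change $O$, and hence does not change $U$. Indeed, layer $1$ and the bonds meeting $B$ play no part in the definition of $O$, and the finitely many other bonds of $A$ have both endpoints outside $O$. Therefore, under $\nu_\Lambda$, given $U=U_0$ and the bonds outside $A$, the law on $A$ is $\phi_A^{\omega,\emptyset}$. In this measure all vertices of $O$ are wired.

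Every vertex of $\partial U_0$ lies in $O^*$. As in Lemma~\ref{lem:attach}, join these vertices to $O$ by paths of length at most $\ell$ in $O^*$ that form disjoint trees, each with at most $k:=\Delta^{\ell+1}$ vertices. Use the layer $1$ bonds along these trees. They belong to $A$ and do not meet $U_0$. Each tree is entirely open with conditional probability at least $\delta^k$ given the others. So the set of vertices of $\partial U_0$ that are joined to $O$ in this way dominates a Bernoulli$(\alpha)$ subset of $\partial U_0$, where $\alpha:=\delta^k/k$.

Define $b>0$ by $1-e^{-2b}=\alpha$. Under $\phi_{U_0,b}$, the set of vertices with an open ghost bond is dominated by a Bernoulli$(\alpha)$ set. By monotonicity in the boundary condition, the conditional law of the bonds meeting $U_0$ dominates their law under $\phi_{U_0,b}$. With~\eqref{eq:tight}, this gives
\[ \liminf_{\Lambda\uparrow V}\nu_\Lambda(e\text{ is open})\ge\inf_{U_0\supset B}\phi_{U_0,b}(e\text{ is open}). \]
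Since $b$ does not depend on $B$, we finish by letting $B\uparrow V$ and applying Lemma~\ref{lem:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
By Lemmas~\ref{lem:censor} and~\ref{lem:wired}, each bond is at least as likely to be open in $\lo^0$ as in $\up^0$. With~\eqref{eq:sandwich}, this shows that $\lo^0=\up^0$ almost surely. Call this configuration $\omega$. It has law $\phi^w$.

For fixed $\Lambda$ and $n$, the lower and upper chains are finitary, since they depend on finitely many coordinates of the noise and of the sets $\cK^t$. For each bond they almost surely agree at time $0$ once $\Lambda$ and $n$ are large, and their common value is then that of $\omega$. So $\omega$ is finitary.

Finally, $\cK^1\subset\omega^\infty$ by~\eqref{eq:certified}. By Lemma~\ref{lem:step}, given $(N^s)_{s>1}$, each bond of layer $i(1)$ is open in $\omega$ with conditional probability at least $\delta$ given the others. By Lemma~\ref{lem:attach}, every infinite cluster of $\omega$ meets $\cK^1$. So $\omega^\infty$ is finitary as well, by exploring a cluster until it is exhausted or reaches $\cK^1$.
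\end{proof}

\section{Open problems}\label{sec:open}

Property A turns the finiteness of a cluster into a local defect. Without it, a graph may contain large finite expanders that locally resemble an infinite cluster. This suggests, though we have no proof, that the two models may behave differently on such graphs, since a finitary coding of the spins need not certify that any cluster is infinite.

\begin{question}
Is $\mu^+_\beta$ a finitary factor of an \iid\ process for all $\beta$ on every nonamenable transitive graph? Is there a nonamenable Cayley graph on which $\omega^\infty$ is not a finitary factor of an \iid\ process for some $p>p_c$?
\end{question}

For $\beta>\beta_c$, unimodularity was used only in Lemma~\ref{lem:skeleton}. The switching lemma and the Lee--Yang theorem restrict the argument to $q=2$.

\begin{question}
Are the ordered states of the Potts model finitary factors of \iid\ processes at all temperatures below the critical one, on the graphs of Theorem~\ref{thm:ising}?
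\end{question}

Our proof that the lower and upper chains meet gives no rate.

\begin{question}
For $\beta>\beta_c$, can the coding in Theorem~\ref{thm:ising} be chosen with a coding radius that has exponential tails?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADS} M.~Aizenman, H.~Duminil-Copin and V.~Sidoravicius. Random currents and continuity of Ising model's spontaneous magnetization. \emph{Comm. Math. Phys.} 334 (2015).

\bibitem{Beck} J.~Beck. An algorithmic approach to the Lov\'asz local lemma I. \emph{Random Structures Algorithms} 2 (1991).

\bibitem{BLS} I.~Benjamini, R.~Lyons and O.~Schramm. Percolation perturbations in potential theory and random walks. In \emph{Random Walks and Discrete Potential Theory}, Cambridge Univ. Press, 1999. arXiv:math/9804010.

\bibitem{vdBS} J.~van den Berg and J.~E. Steif. On the existence and nonexistence of finitary codings for a class of random fields. \emph{Ann. Probab.} 27 (1999).

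\bibitem{Bern} A.~Bernshteyn. Distributed algorithms, the Lov\'asz local lemma, and descriptive combinatorics. arXiv:2004.04905.

\bibitem{CPP} D.~Chen and Y.~Peres, with an appendix by G.~Pete. Anchored expansion, percolation and speed. \emph{Ann. Probab.} 32 (2004).

\bibitem{DERST} S.~Diskin, P.~Easo, R.~R. Radhakrishnan, B.~Sudakov and V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem{Elek} G.~Elek. Uniform local amenability implies property A. arXiv:1912.00806.

\bibitem{ET} G.~Elek and \'A.~Tim\'ar. Strong almost finiteness. arXiv:2308.14554.

\bibitem{FR} J.~Fr\"ohlich and P.-F. Rodriguez. Some applications of the Lee--Yang theorem. arXiv:1205.6643.

\bibitem{Gri} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger. The Novikov conjecture for linear groups. \emph{Publ. Math. IH\'ES} 101 (2005).

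\bibitem{HJL} O.~H\"aggstr\"om, J.~Jonasson and R.~Lyons. Coupling and Bernoullicity in random-cluster and Potts models. \emph{Bernoulli} 8 (2002).

\bibitem{HS} O.~H\"aggstr\"om and J.~E. Steif. Propp--Wilson algorithms and finitary codings for high noise Markov random fields. \emph{Combin. Probab. Comput.} 9 (2000).

\bibitem{HaSp} M.~Harel and Y.~Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.} 27 (2022).

\bibitem{HH} J.~Hermon and T.~Hutchcroft. Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution. \emph{Invent. Math.} 224 (2021).

\bibitem{Hut16} T.~Hutchcroft. Critical percolation on any quasi-transitive graph of exponential growth has no infinite clusters. \emph{C. R. Math. Acad. Sci. Paris} 354 (2016).

\bibitem{HutIsing} T.~Hutchcroft. Continuity of the Ising phase transition on nonamenable groups. arXiv:2007.15625.

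\bibitem{HutTrans} T.~Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{LY} T.~D. Lee and C.~N. Yang. Statistical theory of equations of state and phase transitions II. \emph{Phys. Rev.} 87 (1952).

\bibitem{MT} R.~A. Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM} 57 (2010).

\bibitem{Osa} D.~Osajda. Small cancellation labellings of some infinite graphs and applications. \emph{Acta Math.} 225 (2020).

\bibitem{PW} Y.~Peres and P.~Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323 (2013).

\bibitem{RS} G.~Ray and Y.~Spinka. Characterizations of amenability through stochastic domination and finitary codings. arXiv:2304.13784.

\bibitem{Wil} R.~Willett. Some notes on property A. In \emph{Limits of Graphs in Group Theory and Computer Science}, EPFL Press, 2009.

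\end{thebibliography}
\end{document}
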